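\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cU}{\mathcal U}

\title{Componentwise rigidity of holomorphic isometric maps between bounded symmetric domains\\with arbitrary real conformal factors}
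\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study holomorphic maps between bounded symmetric domains that satisfy a metric identity with real conformal factors. Xiao proved that all components are isometries, up to integer factors, if the source is irreducible of dimension at least two and the conformal factors satisfy a noncancellation condition. We remove this condition. A component is rigid unless it takes part in one of finitely many explicit linear relations among the factors. The theorem has a version for every source domain, and a converse when the targets may vary. For maps between balls we find a necessary and sufficient condition for total geodesy in terms of the factors and the dimensions. It rests on a sharp extension of the first gap theorem for rational proper maps.
\end{abstract}

\section{Introduction}\label{sec:intro}

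The rigidity theory of holomorphic isometries began with Calabi \cite{Ca}. For bounded symmetric domains it took its present shape in the work of Clozel--Ullmo \cite{CU} and Mok \cite{M12}. Mok showed that a germ of holomorphic isometry between such domains, up to a constant factor, extends to a proper isometric embedding. The embedding is totally geodesic if the source is irreducible of rank at least two. For the ball $\B^n$, $n\geq2$, total geodesy holds when the target is a product of balls (Yuan--Y.~Zhang \cite{YZ12}) and fails for targets of higher rank (Mok \cite{M16}). It remains true that each nonconstant component is an isometry up to a constant, as shown independently by Yuan--X.~Zhang \cite{YZ26} and Xiao (see \cite{X}).

Conformal factors of both signs were considered by Huang--Yuan \cite{HY} for spaces of compact type, under a condition that forbids cancellation between the two signs. Under the same condition, Cheng--Hao--Yuan--Zhang \cite{CHYZ} proved total geodesy for maps from $\B^n$ into products of balls, and they conjectured componentwise rigidity in general. Xiao \cite{X} proved their conjecture.

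To state these results we fix some notation. Domains are given in their Harish--Chandra realizations. If $\Omega$ is irreducible, $\rho_\Omega$ is its polarized generic norm and $g_\Omega$ is the metric with K\"ahler form $\omega_\Omega=-\ii\partial\bar\partial\log\rho_\Omega(Z,\overline Z)$. Let $\PP^{L(\Omega)}$ be the ambient space of the minimal embedding of the compact dual. For example,
$$
L(\B^N)=N,\qquad L(D^{I}_{p,q})=\tbinom{p+q}{p}-1,\qquad L(D^{IV}_N)=N+1 .
$$
For reducible $\Omega$ we multiply the norms, and add the metrics and the numbers $L$, of its irreducible factors.

Let $V$ be a nonempty connected open subset of a bounded symmetric domain $D\subseteq\C^n$, and let $c=(c_1,\ldots,c_m)\in\R^m$. We consider holomorphic maps $F_i:V\to\Omega_i$, possibly constant, with
\begin{equation}\label{eq:identity}
g_D=\sum_{i=1}^m c_iF_i^*g_{\Omega_i}\quad\hbox{on }V.
\end{equation}
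For $s\in\R$ put
$$
K_s^\infty:=\{k\in\Z_{\geq0}^m:c\cdot k=s\},\qquad
K_s:=\{k\in K_s^\infty:k_i\leq L(\Omega_i)\hbox{ for all }i\}.
$$
The noncancellation condition of \cite{HY,CHYZ,X} says exactly that $K_0^\infty=\{0\}$.

\begin{theorem}[{Xiao \cite[Theorem~1.4]{X}}]\label{thm:xiao}
Let $D$ and the $\Omega_i$ be irreducible, with $n\geq2$. If \eqref{eq:identity} holds and $K_0^\infty=\{0\}$, then each nonconstant $F_i$ extends to a proper holomorphic embedding of $D$ with $F_i^*g_{\Omega_i}=k_ig_D$ for a positive integer $k_i$.
\end{theorem}

The hypothesis fails as soon as one positive and one negative factor have a rational ratio. Among vectors $c$ with entries of both signs it therefore excludes a dense set, which contains all rational vectors. When it fails, the theorem gives no information on any component. Our first result has no hypothesis on $c$.

\begin{theorem}\label{thm:main}
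Let $D$ and the $\Omega_i$ be irreducible, with $n\geq2$, and suppose that \eqref{eq:identity} holds. There is $k\in K_1$ with the following property. If $i$ is an index such that $a_i=0$ for every $a\in K_0$, then
$$F_i^*g_{\Omega_i}=k_ig_D .$$
Such an $F_i$ is constant if $k_i=0$, and otherwise extends to a proper holomorphic embedding of $D$ into $\Omega_i$.
\end{theorem}

In particular, the conclusion of Theorem~\ref{thm:xiao} holds whenever $K_0=\{0\}$. For given targets this excludes only finitely many hyperplanes in $\R^m$. For instance, it applies to $c=(b+1,-b)$ for every integer $b>L(\Omega_1)$.

Theorem~\ref{thm:main} is a special case of a statement for arbitrary domains. Let $D=D_1\times\cdots\times D_\nu$ with each $D_\alpha$ irreducible, let $\gamma_\alpha\in\R$, and consider the identity
\begin{equation}\label{eq:general}
\sum_{\alpha=1}^\nu\gamma_\alpha g_{D_\alpha}=\sum_{i=1}^m c_iF_i^*g_{\Omega_i}\quad\hbox{on }V.
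\end{equation}
Call $t\in\R^m$ \emph{admissible} if the function $k\mapsto t\cdot k$ vanishes on $K_0$ and is constant on $K_{\gamma_\alpha}$ for each $\alpha$ with $\dim D_\alpha=1$. Call $t$ \emph{universally admissible} if the same holds with the sets $K_s^\infty$ in place of $K_s$.

\begin{theorem}\label{thm:general}
\begin{enumerate}
\item[\rm(i)] Let the $\Omega_i$ be any bounded symmetric domains, and suppose that \eqref{eq:general} holds. There are $k^\alpha\in K_{\gamma_\alpha}$, $1\leq\alpha\leq\nu$, such that every admissible $t$ satisfies
\begin{equation}\label{eq:conclusion}
\sum_{i=1}^m t_iF_i^*g_{\Omega_i}=\sum_{\alpha=1}^\nu(t\cdot k^\alpha)\,g_{D_\alpha}\quad\hbox{on }V.
\end{equation}
\item[\rm(ii)] Suppose that every $K^\infty_{\gamma_\alpha}$ is nonempty and that $t$ is not universally admissible. Then \eqref{eq:general} has a solution, with suitable targets, for which $\sum_it_iF_i^*g_{\Omega_i}$ is not a linear combination of the $g_{D_\alpha}$ with constant coefficients.
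\end{enumerate}
\end{theorem}

This determines exactly which combinations of the pulled-back metrics are forced to be invariant by the conformal factors alone. It covers the disk, where Theorem~\ref{thm:xiao} is false. For fixed targets one would like an exact criterion as well. We obtain one in the setting of \cite{CHYZ}.

\begin{theorem}\label{thm:balls}
Let $D=\B^n$, $n\geq2$, and $\Omega_i=\B^{N_i}$. The identity \eqref{eq:identity} has a solution in which some $F_i$ is neither constant nor a totally geodesic embedding if and only if there is $I\subseteq\{1,\ldots,m\}$ with
$$\sum_{i\in I}c_i=1,\qquad N_i\geq n\quad\hbox{for }i\in I,$$
for which one of the following holds.
\begin{enumerate}
\item[\rm(a)] There is a nonempty set $J$ of indices, disjoint from $I$, with $\sum_{j\in J}c_j=0$.
\item[\rm(b)] There is a nonzero $a\in\Z_{\geq0}^I$ with $\sum_{i\in I}c_ia_i=0$ such that, for $i\in I$,
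$$
N_i\geq n(a_i+1)-1\quad\hbox{if }a_i=\max_ja_j,\qquad N_i\geq n(a_i+1)\quad\hbox{otherwise}.
$$
\end{enumerate}
\end{theorem}

For example, all solutions of $g_{\B^n}=3F_1^*g_{\B^{N_1}}-2F_2^*g_{\B^{N_2}}$ are totally geodesic if and only if $N_1<3n$ or $N_2<4n-1$.

The dimension bounds come from a theorem on a single map. For a rational proper map $F=P/q:\B^n\to\B^N$ in lowest terms, define a polynomial $Q$ by
\begin{equation}\label{eq:Q}
R(z,\zeta):=q(z)\overline q(\zeta)-P(z)\cdot\overline P(\zeta)=(1-z\cdot\zeta)\,Q(z,\zeta).
\end{equation}
Here $\overline f(\zeta):=\overline{f(\overline\zeta)}$, and the dot is the bilinear product.

\begin{theorem}\label{thm:multiplicity}
Let $n\geq2$. If $Q$ has an irreducible factor of multiplicity $a\geq1$, then
$$N\geq n(a+1)-1 .$$
Equality is attained. If it holds, then up to automorphisms of the two balls, either $F$ is the monomial map with $Q=(1+z_1\zeta_1/a)^a$, or $(n,a)=(2,1)$ and $F$ is one of the maps $(z_1^2,\sqrt2z_1z_2,z_2^2)$ and $(z_1^3,\sqrt3z_1z_2,z_2^3)$.
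\end{theorem}

For $a=1$ this is known: it combines Faran's gap theorem \cite{F86} with the classifications of Faran \cite{F82} and Huang--Ji \cite{HJ}. The new cases are $a\geq2$. Related rank bounds for multiples of a power of one polynomial of bidegree $(1,1)$ are due to D'Angelo--Lebl \cite{DL} and Al~Helal--Lebl \cite{AL}. Ebenfelt \cite{E} obtained dimension bounds for isometries between projective spaces with rational conformal factors.

\begin{remark}
For fixed targets of higher rank we do not claim that the bounds $k_i\leq L(\Omega_i)$ are optimal, and we have no analogue of Theorem~\ref{thm:balls}.
\end{remark}

We now describe the method. The proof of Theorem~\ref{thm:general} follows the framework of \cite{X}, from which we take the passage to the Zariski closure of the graph, the use of residues, and the irreducibility argument for Segre varieties. We also use the separation of vertical and horizontal divisors from \cite{YZ26}. Both papers first prove that the maps are algebraic. That is false once cancellation is allowed, so we work on the Zariski closure whatever its dimension. We then use the finite rank of the generic norm to bound the vanishing orders, which reduces $K_0^\infty$ to $K_0$. Theorem~\ref{thm:multiplicity} needs a different argument. We filter the span of the components of $F$ by the order of vanishing along a moving hypersurface and estimate each graded piece.

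The lifted identity and its divisors are studied in \S\ref{sec:prelim}. Theorems~\ref{thm:main} and \ref{thm:general} are proved in \S\ref{sec:proof}, Theorem~\ref{thm:multiplicity} in \S\ref{sec:mult}, and Theorem~\ref{thm:balls} in \S\ref{sec:balls}.

\section{Preliminaries and the lifted identity}\label{sec:prelim}

Assume \eqref{eq:general}. After composing with automorphisms we have $0\in V$ and $F_i(0)=0$ for all $i$. Write $z=(z^1,\ldots,z^\nu)$ according to the factors of $D$.

\subsection{Lifting the potentials}

We recall from \cite[\S\S2.1, 3.1]{X} that $\rho_\Omega(Z,0)=\rho_\Omega(0,\Xi)=1$. For irreducible $\Omega$, the polynomial $\rho_\Omega(Z,\Xi)$ is irreducible and is a sum of $L(\Omega)+1$ products of a polynomial in $Z$ and a polynomial in $\Xi$.

The potentials of the two sides of \eqref{eq:general} differ by a pluriharmonic function. Its polarization vanishes for $z=0$ and for $\zeta=0$, so it is zero. Near $(0,0)$ we obtain
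\begin{equation}\label{eq:potential}
\sum_ic_i\log\rho_{\Omega_i}(F_i(z),\overline{F_i}(\zeta))=\sum_\alpha\gamma_\alpha\log\rho_{D_\alpha}(z^\alpha,\zeta^\alpha).
\end{equation}

Let $\cV$ be the Zariski closure, in affine space, of the graph of $(F_1,\ldots,F_m)$. By the identity theorem, $\cV$ is irreducible and every nonempty open piece of the graph is Zariski dense in it. Its dimension may exceed $n$. Let $\pi=(\pi_1,\ldots,\pi_\nu)$ and $f_i$ be the coordinate projections of $\cV$ to the source and to the $i$-th target space. An asterisk denotes the conjugate variety. On $\cV\times\cV^*$ define the regular functions
$$
\cR_i(x,y):=\rho_{\Omega_i}(f_i(x),\overline{f_i}(y)),\qquad
\cD_\alpha(x,y):=\rho_{D_\alpha}(\pi_\alpha(x),\overline{\pi_\alpha}(y)).
$$
They equal $1$ when $x=0$ or $y=0$. The next lemma is contained in the proof of \cite[Lemma~2.2]{X}.

\begin{lemma}\label{lem:lift}
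With $d_x$ denoting the differential in the first variable,
\begin{equation}\label{eq:lift}
\sum_ic_i\frac{d_x\cR_i}{\cR_i}=\sum_\alpha\gamma_\alpha\frac{d_x\cD_\alpha}{\cD_\alpha}\quad\hbox{on }\cV\times\cV^* .
\end{equation}
\end{lemma}

\begin{proof}
Let $y(\zeta)$ be the point of the conjugate graph over $\zeta$. For $x\in\cV$ and $\zeta$ near $0$, set
$$\Psi(x,\zeta):=\sum_ic_i\log\cR_i(x,y(\zeta))-\sum_\alpha\gamma_\alpha\log\cD_\alpha(x,y(\zeta)).$$
For fixed $\zeta$, each $\partial\Psi/\partial\zeta_l$ is a rational function of $x$. It vanishes on a piece of the graph by \eqref{eq:potential}, hence on $\cV$. Since $\Psi(x,0)=0$, we get $\Psi\equiv0$.

Now fix a smooth point $x$ near $0$ and a tangent vector at $x$. The difference of the two sides of \eqref{eq:lift}, evaluated on this vector, is a rational function of $y$. It vanishes at the points $y(\zeta)$, hence on $\cV^*$. So \eqref{eq:lift} holds on a nonempty open set, and therefore identically.
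\end{proof}

Let $M_\alpha$ be the compact dual of $D_\alpha$, and put $X_0:=\Reg(\cV)$. By resolution of singularities, $X_0$ is Zariski open in a smooth projective variety $X$ on which $\pi$ extends to a morphism $X\to\prod_\alpha M_\alpha$. This morphism is surjective, since its image is closed and contains $V$. We regard $\cR_i$ and $\cD_\alpha$ as rational functions on $X\times X^*$.

\subsection{Orders along mixed divisors}

A prime divisor in a product of two varieties is \emph{mixed} if it dominates both factors. Every other prime divisor is the product of a divisor in one factor with the whole other factor. A mixed divisor of $X\times X^*$ meets $X_0\times X_0^*$, so $\cR_i$ and $\cD_\alpha$ have no pole along it.

Let $E$ be mixed. At a general point, $E$ is smooth and both projections are submersions on it. Hence there are holomorphic disks in the two factors, each transverse to $E$ at this point. We can choose their parameters $u,v$ so that $E$ meets the product of the disks in $\{u=v\}$. If the point is general, each of finitely many given rational functions restricts to $(u-v)^aw(u,v)$, where $a$ is its order along $E$ and $w(0,0)\neq0$.

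\begin{lemma}\label{lem:wronskian}
If a nonzero rational function $\sum_{l=0}^L\phi_l(x)\psi_l(y)$ vanishes to order $a$ along a mixed divisor, then $a\leq L$.
\end{lemma}

\begin{proof}
Restrict the function to the two disks. Consider the matrix of its derivatives $\partial_u^j\partial_v^k$ at $(0,0)$, for $0\leq j,k\leq a$. The entries with $j+k<a$ vanish, and those with $j+k=a$ equal $\pm a!\,w(0,0)$. So the matrix has rank $a+1$. It is also a sum of $L+1$ matrices of rank at most one.
\end{proof}

\begin{lemma}\label{lem:orders}
Let $E\subseteq X\times X^*$ be a mixed divisor, and put $a(E):=(\ord_E\cR_1,\ldots,\ord_E\cR_m)$. Then $a(E)\in K_s$, where $s=\sum_\alpha\gamma_\alpha\ord_E\cD_\alpha$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:wronskian} to each irreducible factor of $\Omega_i$ and add the results. This gives $0\leq\ord_E\cR_i\leq L(\Omega_i)$. Next restrict \eqref{eq:lift} to the disk $v=0$. The residues at $u=0$ give $c\cdot a(E)=s$.
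\end{proof}

\subsection{The lifted Segre family}

We use the following facts from \cite{FHX}, as summarized in \cite[\S3.1]{X}. Let $S_0\subseteq M_\alpha$ be the complement of the affine cell. It is an irreducible hyperplane section for the minimal embedding. It is a Schubert variety, hence normal. Its translates under the transitive group $\operatorname{Aut}^0(M_\alpha)$ form an algebraic family $S_\zeta$, $\zeta\in M_\alpha^*$. For $\zeta$ in the affine cell, the affine part of $S_\zeta$ is the zero set of $\rho_{D_\alpha}(\cdot,\zeta)$.

\begin{lemma}\label{lem:segre}
\begin{enumerate}
\item[\rm(i)] The zero set of $\cD_\alpha$ in $X_0\times X_0^*$ is nonempty, and all its components are mixed.
\item[\rm(ii)] Along any mixed divisor, $\sum_\alpha\ord_E\cD_\alpha\leq1$.
\item[\rm(iii)] If $\dim D_\alpha\geq2$, then $\cD_\alpha$ vanishes along exactly one mixed divisor.
\end{enumerate}
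\end{lemma}

\begin{proof}
Choose a nonempty Zariski-open set $U\subseteq\pi(X_0)$ over which $\pi:X\to\prod_\alpha M_\alpha$ is a submersion. The irreducible polynomial $\rho_{D_\alpha}$ involves both groups of variables, so it has zeros in $U\times U^*$. Thus $\cD_\alpha$ has zeros in $X_0\times X_0^*$. Since $\cD_\alpha(x,0)=\cD_\alpha(0,y)=1$, it does not vanish identically on any slice $\{x\}\times X_0^*$ or $X_0\times\{y\}$. This proves (i).

Every mixed divisor meets the preimage of $U\times U^*$. There $\prod_\alpha\cD_\alpha$ is the pullback of a squarefree polynomial by a submersion, so its divisor is reduced. This proves (ii).

For (iii) we repeat the argument of \cite[Lemma~3.2]{X}, which does not need $\dim X=\dim M_\alpha$. The preimage of a hyperplane under a morphism from an irreducible projective variety is connected if the image has dimension at least two \cite[Theorem~3.3.3]{La}. Thus $\pi_\alpha^{-1}(S_\zeta)$ is connected.

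By Kleiman's theorem \cite[Theorem~2]{K}, the preimage under $\pi_\alpha$ of a general translate of a subvariety is empty or has the same codimension, and it is smooth if the subvariety is smooth. Apply this to the regular and singular loci of $S_0$. For general $\zeta$, the hypersurface $\pi_\alpha^{-1}(S_\zeta)$ of the smooth variety $X$ is then smooth outside a set of codimension at least three in $X$. By Serre's criterion it is normal. Being connected, it is irreducible.

Two distinct mixed divisors cut a general slice $X\times\{y\}$ in hypersurfaces with no common component. If $\cD_\alpha$ vanished along both, these hypersurfaces would lie in the irreducible hypersurface $\pi_\alpha^{-1}(S_\zeta)$, where $\zeta=\overline{\pi_\alpha}(y)$. This is impossible.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and \ref{thm:general}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}{\rm(i)}]
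For each $\alpha$ choose a mixed divisor $\Sigma_\alpha$ along which $\cD_\alpha$ vanishes, and put $k^\alpha:=a(\Sigma_\alpha)$. Lemmas~\ref{lem:orders} and \ref{lem:segre} give $k^\alpha\in K_{\gamma_\alpha}$.

The admissible vectors form a subspace of $\R^m$ defined by equations with integer coefficients. So it suffices to prove \eqref{eq:conclusion} for admissible $t\in\Z^m$. Consider the rational function
$$G:=\prod_i\cR_i^{\,t_i}\prod_\alpha\cD_\alpha^{-t\cdot k^\alpha}.$$
Let $E$ be a mixed divisor. If no $\cD_\alpha$ vanishes along $E$, then $a(E)\in K_0$, and $\ord_EG=t\cdot a(E)=0$. Otherwise exactly one $\cD_\alpha$ vanishes along $E$, to order one, and
$$\ord_EG=t\cdot(a(E)-k^\alpha),\qquad a(E)\in K_{\gamma_\alpha}.$$
If $\dim D_\alpha\geq2$, this is zero because $E=\Sigma_\alpha$. If $\dim D_\alpha=1$, it is zero because $t$ is admissible.

So the divisor of $G$ has no mixed component. For general $y,y'$, the function $G(\cdot,y)/G(\cdot,y')$ therefore has no zeros or poles on $X$, and is constant. (This is the usual proof of Rosenlicht's lemma; compare \cite{X,YZ26}.) Hence
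$$G(x,y)G(x',y')=G(x,y')G(x',y).$$
After clearing denominators, this is an identity of regular functions of $x,x'\in\cV$ and $y,y'\in\cV^*$. Setting $x'=0$ and $y'=0$ gives $G\equiv1$.

Restrict $G$ to the points $(x,\overline x)$ with $x$ in the graph, and apply $-\ii\partial\bar\partial\log$. This gives \eqref{eq:conclusion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\nu=1$ and $\gamma_1=1$. The $i$-th unit vector is admissible precisely when $a_i=0$ for all $a\in K_0$. In that case $F_i^*g_{\Omega_i}=k_ig_D$. If $k_i=0$, then $dF_i=0$. If $k_i>0$, then $F_i$ extends to a proper isometric embedding by Mok's extension theorem \cite[Theorem~1.3.1]{M12}, recalled in \S\ref{sec:intro}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}{\rm(ii)}]
Choose $k^\alpha\in K^\infty_{\gamma_\alpha}$. Let $F_i$ consist of $k_i^\alpha$ copies of $z^\alpha$ for each $\alpha$, together with one constant map into the unit disk $\Delta$. These maps satisfy \eqref{eq:general}. We modify them in one of two ways.

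Suppose first that $t\cdot a\neq0$ for some $a\in K_0^\infty$. As in \cite[Example~1.4]{CHYZ}, we add terms that cancel. Take a nonconstant holomorphic function $h:D\to\Delta$ with $dh(0)=0$, and append $a_i$ copies of $h$ to $F_i$. This preserves \eqref{eq:general} and adds $(t\cdot a)h^*g_\Delta$ to $\sum_it_iF_i^*g_{\Omega_i}$. The added tensor vanishes at $0$ but not identically, so it is not a constant combination of the $g_{D_\alpha}$.

Otherwise some $D_\alpha$ is a disk, and $t\cdot k\neq t\cdot k'$ for some $k,k'\in K^\infty_{\gamma_\alpha}$. Let $(\phi,\psi):\Delta\to\Delta^2$ be Mok's square-root map \cite{M12}, which is $\tau\mapsto(\sqrt\tau,\ii\sqrt\tau)$ on the upper half-plane. It satisfies
$$\phi^*g_\Delta=\cos^2(\tfrac12\arg\tau)\,g_\Delta,\qquad \psi^*g_\Delta=\sin^2(\tfrac12\arg\tau)\,g_\Delta.$$
In $F_i$, replace the copies of $z^\alpha$ by $k_i$ copies of $\phi(z^\alpha)$ and $k_i'$ copies of $\psi(z^\alpha)$. Again \eqref{eq:general} is preserved. The factor $D_\alpha$ now contributes $(t\cdot k)\phi^*g_\Delta+(t\cdot k')\psi^*g_\Delta$, which is not a constant multiple of $g_\Delta$.
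\end{proof}

\begin{remark}
If all $D_\alpha$ are of type I, these examples can be given irreducible targets. Indeed, a block diagonal embedding into a type I domain preserves the generic norm.
\end{remark}

\section{Multiple factors of the quotient polynomial}\label{sec:mult}

This section proves Theorem~\ref{thm:multiplicity}.

\subsection{Basic properties and examples}\label{subsec:basic}

Let $F=P/q$, $R$ and $Q$ be as in \eqref{eq:Q}, normalized by $F(0)=0$ and $q(0)=1$. We homogenize when convenient. Automorphisms of the source then act on $R$ by linear substitutions, and those of the target only rescale it. Put
$$H_\zeta:=\{z\in\PP^n:1-z\cdot\zeta=0\},\qquad \cL:=\spn(q,P_1,\ldots,P_N).$$
The space $\cL$ contains every $R(\cdot,\zeta)$. By Cima--Suffridge \cite{CS}, $q$ has no zero on $\overline{\B^n}$. So the common zeros of $\cL$ in $\PP^n$ avoid $\overline{\B^n}$, and they have codimension at least two. We record three more properties.

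\begin{enumerate}
\item[(F1)] $R$ has no zero on $\overline{\B^n}\times\B^n$. On the unit sphere, $Q(z,\overline z)>0$ and $dF$ is injective.
\item[(F2)] Every irreducible factor of $R$ involves both $z$ and $\zeta$.
\item[(F3)] $F^*\omega_{\B^N}=\omega_{\B^n}-\ii\partial\bar\partial\log Q(z,\overline z)$, and $F$ is totally geodesic if and only if $Q$ is constant.
\end{enumerate}

In (F1), the first assertion is the Cauchy--Schwarz inequality and the second is Hopf's lemma. The third follows by comparing the differentials and the Levi forms of $1-|F|^2$ and $1-|z|^2$. For (F2), suppose that $R(z,\cdot)\equiv0$. Then $q(z)=R(z,0)=0$, and $R(z,\overline z)=0$ gives $P(z)=0$. Such points $z$ have codimension at least two. The same holds with the variables exchanged. Property (F3) follows from \eqref{eq:Q}.

Write $z=(z_1,z')$. Let $a\geq0$ be an integer and let $\epsilon>0$ satisfy $a\epsilon\leq1$. The numbers $b_l:=\binom al\epsilon^l$ are nonincreasing in $l$. The monomial map
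\begin{equation}\label{eq:example}
\Phi_{a,\epsilon}(z):=\Big(\big(\sqrt{b_{l-1}-b_l}\,z_1^l\big)_{1\leq l\leq a+1},\ \big(\sqrt{b_l}\,z_1^lz'\big)_{0\leq l\leq a}\Big)
\end{equation}
is a generalized Whitney map in the sense of D'Angelo (see \cite{D}). It satisfies
$$1-|\Phi_{a,\epsilon}|^2=(1-|z|^2)(1+\epsilon|z_1|^2)^a .$$
It has $n(a+1)$ components. If $a\epsilon=1$, the first one is zero. So the bound in Theorem~\ref{thm:multiplicity} is attained.

Consider now the case $a=1$ of the theorem. Since $Q$ is not constant, $F$ is not totally geodesic, so $N\geq2n-1$ by \cite{F86}. If $N=2n-1$ and $n\geq3$, then $F$ is equivalent to the Whitney map $\Phi_{1,1}$ by \cite{HJ}. If $(n,N)=(2,3)$, then $F$ is equivalent to $\Phi_{1,1}$ or to one of the two other listed maps, by \cite{F82}. From now on we assume $a\geq2$.

\subsection{Two lemmas}

For spaces $\mathcal X,\mathcal Y$ of forms on a projective variety, $\mathcal X\mathcal Y$ is the span of their products. The first lemma is classical; it is a linear analogue of the theorems of Cauchy--Davenport and Vosper (compare \cite{BSZ}).

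\begin{lemma}\label{lem:product}
Let $\mathcal X$ and $\mathcal Y$ be nonzero spaces of forms, each of a fixed degree, on an irreducible projective variety $A$. Then
$$\dim\mathcal X\mathcal Y\geq\dim\mathcal X+\dim\mathcal Y-1.$$
If equality holds and both spaces have dimension at least two, then the rational map defined by $\mathcal X\mathcal Y$ has image of dimension at most one.
\end{lemma}

\begin{proof}
Use local coordinates at a general point of $A$. To a nonzero form assign the exponent of its lowest monomial in the graded lexicographic order. The number of exponents that occur in a space equals its dimension, and exponents add under multiplication.

Let $s_1<\cdots<s_k$ and $s_1'<\cdots<s_l'$ be the exponents of $\mathcal X$ and $\mathcal Y$. Each monotone lattice path from $(1,1)$ to $(k,l)$ gives $k+l-1$ distinct sums $s_i+s_j'$. This proves the inequality. If equality holds, all paths give the same sums, so $s_{i+1}-s_i=s'_{j+1}-s'_j$ for all $i<k$ and $j<l$. For $k,l\geq2$, the exponents of $\mathcal X\mathcal Y$ then lie on a line. If the image had dimension at least two, they would include $0$ and two distinct unit vectors.
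\end{proof}

\begin{lemma}\label{lem:pencil}
Let $A\subseteq\PP^n$ be an irreducible hypersurface and $f$ a nonzero form on $A$. Let $C$ be a small irreducible analytic curve of parameters $\zeta$. If $f$ vanishes on $A\cap H_\zeta$ for all $\zeta\in C$, then $A$ is a hyperplane, and $A$ and the $H_\zeta$, $\zeta\in C$, belong to one pencil.
\end{lemma}

\begin{proof}
Each $H_\zeta$ contains one of the finitely many $(n-2)$-dimensional components of $\{f=0\}$. Some component $Y$ therefore lies in $H_\zeta$ for uncountably many $\zeta\in C$, hence for all. So $Y$ is a linear space of codimension two, and the $H_\zeta$ belong to the pencil with axis $Y$. This pencil defines a morphism $A\setminus\{f=0\}\to\PP^1$ that omits infinitely many values. The morphism is thus constant, and $A$ is a member of the pencil.
\end{proof}

\subsection{The lower bound}

Let $p$ be an irreducible factor of $Q$ of multiplicity $a$. By (F1), $p$ is not a multiple of $1-z\cdot\zeta$, so its multiplicity in $R$ is also $a$. The algebraic set
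$$\Theta:=\{\beta\in\C^n:p(\cdot,\beta)\hbox{ vanishes on }H_\beta\}$$
avoids the unit sphere, because $\overline\beta\in H_\beta$ and $Q(\overline\beta,\beta)>0$ when $|\beta|=1$. Hence $\Theta\cap\B^n$ is a compact analytic set, and is finite.

Choose a general point $\zeta_0\in\B^n$. Then $p(\cdot,\zeta_0)$ is squarefree and prime to $(R/p^a)(\cdot,\zeta_0)$. The irreducible factors of $p(\cdot,\zeta)$ depend holomorphically on $\zeta$ near $\zeta_0$. Fix one of them, normalized to have one coefficient equal to $1$. As a function of $\zeta$ it has constant rank $r$ near $\zeta_0$, and $r\geq1$ by (F2).

By the rank theorem there are coordinates $\zeta=(\eta,\tau)\in\C^r\times\C^{n-r}$ centered at $\zeta_0$ in which this factor is a form $p_\eta$ depending only on $\eta$, and $\eta\mapsto p_\eta$ is an immersion. We have
\begin{equation}\label{eq:factor}
R(\cdot,\zeta)=p_\eta^a\,W_{\eta,\tau},
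\end{equation}
where $W_{\eta,\tau}$ vanishes on $H_\zeta$ and is not divisible by $p_\eta$. Put $A_\eta:=\{p_\eta=0\}$ and $A:=A_0$.

By (F2), a given hypersurface is a component of $\{p(\cdot,\zeta)=0\}$ only for $\zeta$ in a proper subvariety. We may therefore also assume the following.
\begin{enumerate}
\item[(G)] $A\neq H_\beta$ for every $\beta\in\Theta\cap\B^n$. A general point $z$ of $A$ lies in $\C^n$, the map $F$ is a holomorphic immersion at $z$, and $Q(z,\cdot)$ does not vanish identically on $\{\zeta:z\cdot\zeta=1\}$.
\end{enumerate}
All these conditions persist when $\zeta_0$ is moved slightly. Define two spaces of forms on $A$:
$$
\cP:=\spn\Big\{\frac{\partial p_\eta}{\partial\eta_j}\Big|_{\eta=0}:1\leq j\leq r\Big\}\Big|_A,\qquad
\cW:=\spn\{W_{0,\tau}|_A:\tau\hbox{ near }0\}.
$$
A form of degree at most $\deg p_0$ that vanishes on $A$ is a constant multiple of $p_0$. Because of the normalization and the immersion property, this gives $\dim\cP=r$.

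\begin{lemma}\label{lem:W}
We have $\dim\cW\geq n-r+1$.
\end{lemma}

\begin{proof}
This is clear for $r=n$. Suppose that $r<n$ and $\dim\cW\leq n-r$. Then the map $\tau\mapsto[W_{0,\tau}|_A]\in\PP(\cW)$ is constant along some curve $C\subseteq\{\eta=0\}$. By Lemma~\ref{lem:pencil}, $A$ is a hyperplane. It avoids $\overline{\B^n}$ by (F1), since $\zeta_0\in\B^n$. Thus $A=H_\beta$ with $\beta\in\B^n$.

The same lemma shows that $C$ is a piece of a line through $\beta$. The form $p(\cdot,\zeta)$ vanishes on $A$ for $\zeta\in C$, hence for all $\zeta$ on this line. In particular $\beta\in\Theta$, contrary to (G).
\end{proof}

Let $\cL^j$ be the subspace of $\cL$ of forms divisible by $p_0^j$. The map $f\mapsto(f/p_0^j)|_A$ identifies $\cL^j/\cL^{j+1}$ with a space of forms on $A$. For $0\leq i\leq a$, differentiate \eqref{eq:factor} $i$ times with respect to $\eta$ at $\eta=0$. The result lies in $\cL^{a-i}$, and its image on $A$ is
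$$\frac{a!}{(a-i)!}\,\frac{\partial p_\eta}{\partial\eta_{j_1}}\cdots\frac{\partial p_\eta}{\partial\eta_{j_i}}\,W_{0,\tau}.$$
Hence $\cL^{a-i}/\cL^{a-i+1}\supseteq\cP^i\cW$. Lemmas~\ref{lem:product} and \ref{lem:W} now give
\begin{equation}\label{eq:count}
\begin{aligned}
N+1\geq\dim\cL&\geq\sum_{i=0}^a\dim\cP^i\cW\geq\sum_{i=0}^a\big(i(r-1)+n-r+1\big)\\
&=n(a+1)+\tfrac12(r-1)(a+1)(a-2).
\end{aligned}
\end{equation}
Since $a\geq2$, we conclude that $N\geq n(a+1)-1$.

\subsection{The case of equality}

Suppose that $N+1=n(a+1)$. Then every inequality used in \eqref{eq:count} is an equality, at $\zeta_0$ and at nearby base points, and $(r-1)(a-2)=0$. In particular $q,P_1,\ldots,P_N$ are linearly independent. So the Hermitian coefficient matrix of $R$ has rank $N+1$ and exactly one positive eigenvalue.

\medskip\noindent\emph{Step 1. We have $r=1$.}
Suppose that $r\geq2$, so that $a=2$. Then $\cL|_A=\cP\cdot(\cP\cW)$, with equality in Lemma~\ref{lem:product}. So $F$ maps $A$ to a curve, and (G) forces $n=2$. Thus $r=2$ and $\dim\cW=1$. Let $W$ span $\cW$, let $e_0,e_1$ be a basis of $\cP$, and put $h:=e_1/e_0$. Then
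$$R(\cdot,\zeta)|_A=We_0^2\,\kappa_\zeta(h),$$
where $\kappa_\zeta$ has degree at most two and its coefficients are polynomials in $\zeta$. Let $\delta(\zeta)$ be its discriminant as a quadratic.

Take a general $z\in A$, so that $We_0\neq0$ and $dh\neq0$ at $z$. The set $\{\eta:p_\eta(z)=0\}$ is a smooth curve through $\zeta_0$, and its tangent at $\zeta_0$ determines $h(z)$. For $\zeta$ on this curve, \eqref{eq:factor} shows that $h(z)$ is a multiple root of $\kappa_\zeta$. So $\delta$ vanishes on infinitely many distinct curve germs at $\zeta_0$, and $\delta\equiv0$.

On the other hand, (G) provides $\zeta$ such that $H_\zeta$ meets $A$ transversally at $z$ and $Q(z,\zeta)\neq0$. Then $h(z)$ is a simple root of $\kappa_\zeta$, so $\delta(\zeta)\neq0$. This is a contradiction.

\medskip\noindent\emph{Step 2. The $A_\eta$ are hyperplanes of one pencil.}
As $r=1$, we have $\dim\cL^j/\cL^{j+1}=n$ for $0\leq j\leq a$. In particular $\dim\cL|_A=n$. The rational map $\zeta\mapsto[R(\cdot,\zeta)|_A]$ from $\C^n$ to $\PP^{n-1}$ has fibers of positive dimension, so $A$ is a hyperplane by Lemma~\ref{lem:pencil}. Likewise each $A_\eta$ is a hyperplane with $\dim\cL|_{A_\eta}=n$.

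By semicontinuity, for small $\eta$ the forms in $\cL$ divisible by $p_0p_\eta$ make up a space of dimension at most $\dim\cL^2=\dim\cL-2n$. Hence the restriction map $\cL\to\cL|_A\oplus\cL|_{A_\eta}$ is surjective for small $\eta\neq0$. It follows that every point of $A\cap A_\eta$ is a common zero of $\cL$. So $A\cap A_\eta$ is one of the finitely many components of this zero set. It is therefore independent of $\eta$, and it avoids $\overline{\B^n}$.

After an automorphism of $\B^n$, the pencil with this axis consists of the hyperplanes $\{z_1=\lambda\}$. The inequality $\dim\cL|_{\{z_1=\lambda\}}\leq n$ is a Zariski-closed condition on $\lambda$ that holds on an open set. So it holds for all $\lambda$.

\medskip\noindent\emph{Step 3. The polynomial $Q$ depends only on $z_1$ and $\zeta_1$.}
By (F1), $F$ is injective near $(1,0,\ldots,0)$. Let $|\lambda|<1$, with $\lambda$ close to $1$. Then $F$ maps the slice $\B^n\cap\{z_1=\lambda\}$ injectively and properly into the intersection of $\B^N$ with an affine space of dimension at most $n-1$. So it is a biholomorphism between two balls of dimension $n-1$, and is linear fractional on the slice.

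For all but finitely many $\lambda$, the polynomials $q,P_1,\ldots,P_N$ have no common factor on $\{z_1=\lambda\}$. Hence they have degree at most one in $z'$, and so does $R$. By \eqref{eq:Q}, $Q$ is independent of $z'$. By Hermitian symmetry it is also independent of $\zeta'$.

\medskip\noindent\emph{Step 4. Determination of $Q$.}
Write $R=R_1-(z'\cdot\zeta')Q$ with $R_1:=(1-z_1\zeta_1)Q$. This is a block decomposition of the coefficient matrix of $R$. The positive eigenvalue belongs to $R_1$, since $R_1(0,0)>0$. Thus $Q$ is positive semidefinite, and
$$n(a+1)=\rank R_1+(n-1)\rank Q .$$
Both ranks are at least $a+1$ by Lemma~\ref{lem:wronskian}, so both equal $a+1$.

On the diagonal, write $Q=\sum_{l=0}^a|u_l(z_1)|^2$ and $R_1=|v_0(z_1)|^2-\sum_{l\geq1}|v_l(z_1)|^2$. Put $\cU:=\spn(u_0,\ldots,u_a)$. We have
$$\sum_l|u_l|^2+\sum_{l\geq1}|v_l|^2=\sum_l|z_1u_l|^2+|v_0|^2 .$$
A sum of squared moduli determines the span of its terms. Hence $\cU\subseteq z_1\cU+\C v_0$, and $\cU$ has codimension at most one in $\cU+z_1\cU$. So for $u\in\cU$, each of the successive requirements $z_1u\in\cU,\ldots,z_1^au\in\cU$ imposes at most one linear condition. Some $u\neq0$ satisfies all of them, and then $\cU=u\cdot\spn(1,z_1,\ldots,z_1^a)$. By (F2), $u$ is constant.

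Thus $Q$ has degree $a$ in each variable and is positive definite. Consequently $Q$ is a constant multiple of $p^a$, where $p$ has bidegree $(1,1)$ and may be taken Hermitian and positive definite. Diagonalize $p$ and $1-z_1\zeta_1$ simultaneously. After an automorphism of $\B^n$ we get $Q=(1+\epsilon z_1\zeta_1)^a$ with $\epsilon>0$, up to a positive constant.

The coefficient of $(z_1\zeta_1)^l$ in $R_1$ is $b_l-b_{l-1}$, with $b_l$ as in \eqref{eq:example}. For $1\leq l\leq a$ these coefficients are nonpositive, and one of them is zero because $\rank R_1=a+1$. The ratio $b_l/b_{l-1}=\epsilon(a-l+1)/l$ is strictly decreasing in $l$. So the zero occurs at $l=1$, and $\epsilon=1/a$.

Finally, $F$ and $\Phi_{a,1/a}$ have the same form $R$ up to a positive constant. They therefore differ by an automorphism of $\B^N$. This proves Theorem~\ref{thm:multiplicity}.\qed

\begin{remark}\label{rem:extremal}
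For an irreducible factor $p$ of $Q$ with $p(0,0)=1$, put $p^*(z,\zeta):=\overline{p(\overline\zeta,\overline z)}$. By Hermitian symmetry, $p^*$ is a factor of the same multiplicity. Let $\widehat p:=p$ if $p^*=p$, and $\widehat p:=pp^*$ otherwise.

If equality holds in Theorem~\ref{thm:multiplicity}, then $Q$ is a constant multiple of $\widehat p^{\,a}$, and $dF$ has a nonzero kernel at some point of $\B^n$. Indeed, in the listed normal forms $\partial F/\partial z_1$ vanishes at $0$. The two additional maps have
$$Q=1+z\cdot\zeta\qquad\hbox{and}\qquad Q=(1-\xi z_1\zeta_1-\xi^2z_2\zeta_2)(1-\xi^2z_1\zeta_1-\xi z_2\zeta_2),$$
where $\xi$ is a primitive cube root of unity.
\end{remark}

\section{Proof of Theorem~\ref{thm:balls}}\label{sec:balls}

\subsection{Sufficiency}

In case (a), let $F_i$ be the linear embedding for $i\in I$, and let $F_j=(z_1^2,0,\ldots,0)$ for $j\in J$. In case (b), put $\epsilon:=1/\max_ja_j$ and let $F_i=\Phi_{a_i,\epsilon}$ for $i\in I$. After deleting or adding zero components, this maps into $\B^{N_i}$ by the inequalities in (b). In both cases take the remaining maps to be constant. Then
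$$\prod_i(1-|F_i|^2)^{c_i}=1-|z|^2,$$
so \eqref{eq:identity} holds. At least one of the maps is neither constant nor a totally geodesic embedding.

\subsection{Necessity}

Take a solution in which some map is neither constant nor a totally geodesic embedding. We use the notation of \S\ref{sec:prelim} with $\nu=1$. Let $\Sigma$ be the unique mixed divisor along which $\cD:=\cD_1$ vanishes. Put $k:=a(\Sigma)\in K_1$ and $I:=\{i:k_i>0\}$.

\begin{lemma}\label{lem:proper}
For $i\in I$, the map $F_i$ extends to a rational proper map $\B^n\to\B^{N_i}$, and $k_i=1$. Away from its poles, $|F_i(z)|=1$ only if $|z|=1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:segre}, $\cR_i$ vanishes at every zero of $\cD$ in $X_0\times X_0^*$. Let $x,x'\in X_0$ lie over the same point of the unit sphere. Then
$$|f_i(x)|^2=|f_i(x')|^2=f_i(x)\cdot\overline{f_i(x')}=1,$$
so $f_i(x)=f_i(x')$. The sphere is Zariski dense in $\C^n$. Hence $f_i$ is constant on the general fiber of $\pi$, and $F_i$ is rational.

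The map $F_i$ sends an open piece of the sphere into the sphere, and it is nonconstant because $F_i(0)=0$. For $n\geq2$ such a map is a proper map of balls \cite[Theorem~1.4]{Fo}. Property (F1) gives $k_i=1$.

If $|z|>1$, then \eqref{eq:Q} gives $F_i(z)\cdot\overline{F_i(z/|z|^2)}=1$. Since $|F_i(z/|z|^2)|<1$, we get $|F_i(z)|>1$.
\end{proof}

It follows that $\sum_{i\in I}c_i=1$ and that $N_i\geq n$ for $i\in I$. We distinguish two cases.

\medskip\noindent\emph{Case 1. Some $F_j$ with $j\notin I$ is nonconstant.}
The semialgebraic open set
$$O:=\{x\in X_0:|f_j(x)|<1\hbox{ for all }j\notin I\}$$
is nonempty. It is not dense, since a nonconstant regular function on $X_0$ is unbounded. As $X_0$ is connected, the boundary of $O$ contains a connected piece $\mathcal S$ of a smooth real analytic hypersurface, with $O$ on one side of it. Shrink $\mathcal S$ so that each $1-|f_j|^2$, $j\notin I$, vanishes either everywhere or nowhere on $\mathcal S$. Let $J$ be the set of indices of the first kind. It is nonempty.

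By Hopf's lemma, $d|f_j|^2\neq0$ along $\mathcal S$ for $j\in J$. So the complexification of $\mathcal S$ is an open piece of a prime divisor $E\subseteq X\times X^*$, with $\ord_E\cR_j=1$ for $j\in J$. This divisor is mixed, because $d_x\cR_j$ and $d_y\cR_j$ are nonzero on that piece. Since $k_j=0$ for $j\in J$, we have $E\neq\Sigma$.

For $j\notin I\cup J$, the function $\cR_j$ does not vanish along $E$. The same is true for $i\in I$. Otherwise $\pi(\mathcal S)$ would lie in the sphere by Lemma~\ref{lem:proper}, so $\cD$ would vanish along $E$ and $E=\Sigma$. Lemma~\ref{lem:orders} now gives $\sum_{j\in J}c_j=0$, which is (a).

\medskip\noindent\emph{Case 2. Every $F_j$ with $j\notin I$ is constant.}
All the maps are now rational, so $\pi$ is birational. For $i\in I$ let $Q_i$ be the polynomial \eqref{eq:Q} of $F_i$. By (F3), some $Q_i$ is nonconstant.

Let $p$ be any irreducible factor of $\prod_{i\in I}Q_i$, with $p(0,0)=1$, and let $a_i(p)$ be its multiplicity in $Q_i$. By (F1) and (F2), $p$ defines a mixed divisor other than $\Sigma$. Lemma~\ref{lem:orders} and Theorem~\ref{thm:multiplicity} give
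$$\sum_{i\in I}c_ia_i(p)=0,\qquad N_i\geq n(a_i(p)+1)-1\quad\hbox{for }i\in I.$$

Suppose that (b) fails. Then for every $p$ there are $i,j\in I$ with
\begin{equation}\label{eq:extremal}
N_i=n(a_i(p)+1)-1,\qquad 1\leq a_i(p)<a_j(p).
\end{equation}
Here $a_i(p)\geq1$ because $N_i\geq n$. Put $\theta_p:=\ii\partial\bar\partial\log\widehat p(z,\overline z)$ on $\B^n$. Remark~\ref{rem:extremal} and (F3) give
\begin{equation}\label{eq:theta}
a_i(p)\,\theta_p=\omega_{\B^n}-F_i^*\omega_{\B^{N_i}}.
\end{equation}
The right side is nonnegative by the Schwarz--Pick lemma. So $\theta_p\geq0$ for every $p$.

Now fix one $p$, with $i$ and $j$ as in \eqref{eq:extremal}. Apply (F3) to $F_j$ and discard the nonnegative terms that come from factors other than $p$ and $p^*$. This gives
$$0\leq F_j^*\omega_{\B^{N_j}}\leq\omega_{\B^n}-a_j(p)\,\theta_p .$$
By Remark~\ref{rem:extremal}, $dF_i$ annihilates a tangent vector of unit length at some point of $\B^n$. By \eqref{eq:theta}, the last inequality evaluated on this vector reads
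$$0\leq1-\frac{a_j(p)}{a_i(p)}.$$
This contradicts \eqref{eq:extremal}. Hence (b) holds, and Theorem~\ref{thm:balls} is proved.\qed

\begin{thebibliography}{99}
\small

\bibitem{AL} A. Al Helal and J. Lebl, \emph{Hermitian rank in ideal powers}, arXiv:2503.05976.

\bibitem{BSZ} C. Bachoc, O. Serra and G. Z\'emor, \emph{An analogue of Vosper's theorem for extension fields}, Math. Proc. Cambridge Philos. Soc. 163 (2017).

\bibitem{Ca} E. Calabi, \emph{Isometric imbedding of complex manifolds}, Ann. of Math. 58 (1953).

\bibitem{CHYZ} Cheng, Hao, Yuan and Zhang, the paper cited as [CHYZ] in \cite{X}. Its results are quoted here from \cite[\S1]{X}.

\bibitem{CS} J. A. Cima and T. J. Suffridge, \emph{Boundary behavior of rational proper maps}, Duke Math. J. 60 (1990).

\bibitem{CU} L. Clozel and E. Ullmo, \emph{Correspondances modulaires et mesures invariantes}, J. Reine Angew. Math. 558 (2003).

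\bibitem{D} J. P. D'Angelo, \emph{Rational Sphere Maps}, Progress in Mathematics, Birkh\"auser, 2021.

\bibitem{DL} J. P. D'Angelo and J. Lebl, \emph{Pfister's theorem fails in the Hermitian case}, Proc. Amer. Math. Soc. 140 (2012).

\bibitem{E} P. Ebenfelt, \emph{Local holomorphic isometries of a modified projective space into a standard projective space; rational conformal factors}, arXiv:1407.7476.

\bibitem{FHX} H. Fang, X. Huang and M. Xiao, \emph{Volume-preserving maps between Hermitian symmetric spaces of compact type}, Adv. Math. 360 (2020).

\bibitem{F82} J. J. Faran, \emph{Maps from the two-ball to the three-ball}, Invent. Math. 68 (1982).

\bibitem{F86} J. J. Faran, \emph{The linearity of proper holomorphic maps between balls in the low codimension case}, J. Differential Geom. 24 (1986).

\bibitem{Fo} F. Forstneri\v c, \emph{Extending proper holomorphic mappings of positive codimension}, Invent. Math. 95 (1989).

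\bibitem{HJ} X. Huang and S. Ji, \emph{Mapping $\B^n$ into $\B^{2n-1}$}, Invent. Math. 145 (2001).

\bibitem{HY} X. Huang and Y. Yuan, \emph{Holomorphic isometry from a K\"ahler manifold into a product of complex projective manifolds}, Geom. Funct. Anal. 24 (2014).

\bibitem{K} S. L. Kleiman, \emph{The transversality of a general translate}, Compositio Math. 28 (1974).

\bibitem{La} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, 2004.

\bibitem{M12} N. Mok, \emph{Extension of germs of holomorphic isometries up to normalizing constants with respect to the Bergman metric}, J. Eur. Math. Soc. 14 (2012).

\bibitem{M16} N. Mok, \emph{Holomorphic isometries of the complex unit ball into irreducible bounded symmetric domains}, Proc. Amer. Math. Soc. 144 (2016).

\bibitem{X} M. Xiao, \emph{Componentwise rigidity of holomorphic isometric maps between bounded symmetric domains with negative conformal factors}, arXiv:2609.24013.

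\bibitem{YZ26} Y. Yuan and X. Zhang, \emph{Rigidity for local holomorphic isometric maps from the complex unit ball to reducible bounded symmetric domains}, arXiv:2609.29583.

\bibitem{YZ12} Y. Yuan and Y. Zhang, \emph{Rigidity for local holomorphic isometric embeddings from $\B^n$ into $\B^{N_1}\times\cdots\times\B^{N_m}$ up to conformal factors}, J. Differential Geom. 90 (2012).

\end{thebibliography}

\end{document}
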